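\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbf P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

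\title[Horizontal dimension near complex hyperbolic metrics]{Horizontal dimension and pinching of Lyapunov exponents near complex hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed complex hyperbolic manifold of complex dimension $n\geq 2$. Butler asked whether the horizontal dimension of a nearby Riemannian metric is always at least that of $X$. We give a negative answer for every $n$: the horizontal dimension drops when the metric is deformed by the real part of a holomorphic quadratic differential. Along the same deformation, the Lyapunov spectra of the Liouville, Bowen--Margulis and horizontal measures become strictly $1/2$-pinched. Hence the $1/4$-pinching theorem of Hern\'andez and Yau--Zheng has no analogue for these exponents. If Finsler metrics are allowed, the drop in dimension and the pinching of the Liouville spectrum occur near every $X$.
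\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geodesic flows near a complex hyperbolic metric}
Let $n\geq 2$ and let $(X,g,J)$ be a closed complex hyperbolic manifold of complex dimension $n$, with sectional curvatures in $[-4,-1]$. We put $k=2n-2$. The geodesic flow $\phi^t$ on $T^1X$ is Anosov and its unstable bundle has a dominated splitting
$$E^u=E^H\oplus E^V,\qquad \dim E^H=k,\quad \dim E^V=1.$$
The \emph{horizontal} bundle $E^H$ is expanded by $e^t$ and the \emph{vertical} bundle $E^V$ by $e^{2t}$. This splitting persists for every flow which is $C^1$-close to $\phi^t$, in particular for the geodesic flow $\phi_Y^t$ of a Riemannian manifold $Y$ whose metric is $C^2$-close to $g$.

For an ergodic measure $\mu$ of such a flow, let $\lambda_{\min}(\mu)$ and $\lambda_{\max}(\mu)$ be the smallest and the largest positive Lyapunov exponents. The spectrum of $\mu$ is \emph{$1/2$-pinched} if $\lambda_{\max}(\mu)\leq 2\lambda_{\min}(\mu)$, and \emph{strictly} so if the inequality is strict. If the curvature is $1/4$-pinched, every ergodic measure has $1/2$-pinched spectrum. By a theorem of Hern\'andez \cite{He} and Yau--Zheng \cite{YZ}, a negatively $1/4$-pinched metric on $X$ is homothetic to $g$. Boland and Katok asked whether $1/2$-pinching of the Lyapunov exponents characterizes $\phi^t$ among nearby smooth flows, see \cite[\S 1]{Bu}.

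\subsection{Horizontal dimension}
Consider the horizontal Jacobian
$$\mathcal J^H_Y=\frac{d}{dt}\Big|_{t=0}\log\big|\det\big(d\phi_Y^t|_{E^H}\big)\big|.$$
Following Butler \cite{Bu}, the \emph{horizontal dimension} $q_Y$ is the number $q$ for which the potential $-\frac qk\mathcal J^H_Y$ has zero pressure, and the \emph{horizontal measure} $\mu_Y$ is the corresponding equilibrium state. The constant $1/k$ is only a normalization. It gives $q_X=2n$.

Butler proved that if $Y$ is $C^2$-close to $X$, if $q_Y\geq q_X$ and if the spectrum of $\mu_Y$ is $1/2$-pinched, then $Y$ is homothetic to $X$ \cite[Theorem 1.7]{Bu}. He then asked whether the first of these two inequalities is automatic \cite[Question 1.8]{Bu}:
\begin{center}
\emph{Does $q_Y\geq q_X$ hold for every $Y$ close to $X$?}
\end{center}
As he points out, a positive answer would extend the curvature pinching theorem to the Lyapunov spectrum of the horizontal measure. In this paper we show that the answer is negative, and that this extension is false.

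\subsection{Deformations by holomorphic differentials}
For a H\"older function $u$ on $T^1X$, we denote by $\Var(u)$ its asymptotic variance for $\phi^t$ and the Liouville measure, see \S\ref{sec:cov}.

\begin{theorem}\label{thm:riem}
Let $\varphi\in H^0(X,S^2T^*X)$ be a non-zero holomorphic quadratic differential, and let $g_\eps=g+2\eps\Re\varphi$. Then the function $f(v)=\Re\varphi(v,v)$ has variance $\sigma^2=\Var(f)>0$, and the horizontal dimension of $g_\eps$ is
$$q_\eps=2n\,(1-2\sigma^2\eps^2)+O(\eps^3).$$
Moreover, let $\mu$ be the horizontal measure, the Liouville measure or the Bowen--Margulis measure of $g_\eps$, and let $\theta=0$, $2$ or $2n$ accordingly. Then
$$\frac{\lambda_{\max}(\mu)}{\lambda_{\min}(\mu)}=2-2(1+\theta)\sigma^2\eps^2+O(\eps^3).$$
\end{theorem}

The proof applies to differentials of any degree. Given $p\geq2$ and $\varphi\in H^0(X,S^pT^*X)$, let
\begin{equation}\label{eq:finsler}
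f(v)=\Re\varphi(v,\dots,v)\quad(v\in T^1X),\qquad \|w\|_\eps=|w|\sqrt{1+2\eps f(w/|w|)}.
\end{equation}
For small $\eps$, this is a real-analytic Finsler metric of negative flag curvature, reversible if $p$ is even. We view its geodesic flow on $T^1X$ by radial projection. It is a contact Anosov flow, and its Liouville measure is the contact volume. For $p=2$ we recover $g_\eps$, so Theorem \ref{thm:riem} is a special case of the next statement.

\begin{theorem}\label{thm:main}
Let $p\geq 2$, let $\varphi\in H^0(X,S^pT^*X)$ be non-zero and put $\kappa=p(p-1)$. Then $\sigma^2=\Var(f)>0$, and the horizontal dimension of $\|\cdot\|_\eps$ is
\begin{equation}\label{eq:q}
q_\eps=2n\,(1-\kappa\sigma^2\eps^2)+O(\eps^3).
\end{equation}
Let $\mu$ be the horizontal measure, the Liouville measure or the Bowen--Margulis measure of $\|\cdot\|_\eps$, and let $\theta=0$, $\kappa$ or $2n$ accordingly. Then
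\begin{equation}\label{eq:ratio}
\frac{\lambda_{\max}(\mu)}{\lambda_{\min}(\mu)}=2-\Big(2+\theta-\frac\kappa2\Big)\kappa\sigma^2\eps^2+O(\eps^3).
\end{equation}
\end{theorem}

\subsection{Applications}
Our first corollary answers Butler's question. It also shows that the hypothesis $q_Y\geq q_X$ cannot be removed from \cite[Theorem 1.7]{Bu}.

\begin{corollary}\label{cor:butler}
For every $n\geq2$ there is a closed complex hyperbolic manifold $X$ of complex dimension $n$ whose metric is a $C^\infty$-limit of Riemannian metrics $Y$ such that:
\begin{itemize}
\item $q_Y<q_X$, so that $Y$ is not homothetic to $X$;
\item the horizontal, Liouville and Bowen--Margulis measures of $Y$ all have strictly $1/2$-pinched Lyapunov spectrum.
\end{itemize}
Any $X$ with positive first Betti number has this property.
\end{corollary}

The second one needs no assumption on $X$. It gives a negative answer to the question of Boland and Katok when the exponents are those of the invariant volume.

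\begin{corollary}\label{cor:BK}
Let $X$ be any closed complex hyperbolic manifold of complex dimension $n\geq2$. Its geodesic flow is a $C^\infty$-limit of geodesic flows of reversible Finsler metrics which have horizontal dimension less than $2n$ and strictly $1/2$-pinched Liouville spectrum. These flows are not $C^1$ orbit equivalent to $\phi^t$.
\end{corollary}

\subsection{Comparison with earlier works}
The known results on this problem are rigidity statements. Besides the theorem quoted above, Butler proves the bound $q_Y\geq q_X$ when the spectrum of $\mu_Y$ is that of $X$, and he deduces that this spectrum characterizes $X$ locally \cite[Theorem 1.5]{Bu}. To our knowledge, no metric with $q_Y<q_X$ was known.

Second variations of dynamical invariants at locally symmetric metrics were computed by Flaminio \cite{Fl} using representation theory, and more recently by Humbert \cite{Hu}. Both papers deal with entropies, hence with the full unstable Jacobian, whose second variation is tied to its first variation by the vanishing of its pressure. No such identity is available for $\mathcal J^H_Y$. Second order changes of individual exponents appear in the work of Shub--Wilkinson \cite{SW} and Ruelle \cite{Ru} on toral maps.

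We read the horizontal cocycle from the horizontal block of the mixed Hessian $d_xd_y$ of the distance function. In the second variation of the determinant of this block, the term involving the second variation of the distance integrates to a bounded quantity. What remains is quadratic in the first variation. For a holomorphic differential, it can be evaluated exactly from the commutation relations of $\mathfrak{su}(n,1)$. The outcome is that the horizontal Jacobian does not change at first order, while its average increases at second order. The expansion of the smallest exponent in \S\ref{sec:small} adapts the formula of Dolgopyat--Krikorian \cite{DK} for random perturbations of isometries to Gibbs measures.

Our results do not cover quaternionic or Cayley hyperbolic manifolds, nor Riemannian deformations of those $X$ which carry no holomorphic quadratic differential. They also do not concern the stronger hypothesis that \emph{every} periodic orbit has $1/2$-pinched spectrum, see Remark \ref{rem:periodic}.

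\subsection{Organisation of the paper}
In \S\ref{sec:prelim} we fix notation for the frame flow and recall the expansion of the pressure. In \S\ref{sec:holo} we compute the derivatives of a holomorphic differential in the stable and unstable directions. In \S\ref{sec:jacobi} we compare the perturbed cocycles with the mixed Hessian of the distance, and in \S\ref{sec:variation} we deduce their variations. The smallest exponent is treated in \S\ref{sec:small}. The theorems and their corollaries are proved in \S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The unitary frame bundle}
Let $G=\mathrm{PU}(n,1)$ and $\Gamma=\pi_1(X)\subset G$. Then $\mathcal F=\Gamma\backslash G$ is the bundle of unitary frames $\omega=(v,e_1,\dots,e_{n-1})$ of $X$, and $T^1X=\mathcal F/\mathrm U(n-1)$. We write $x(\omega)$ for the foot point of $\omega$, and $m$ for both the Haar probability measure on $\mathcal F$ and the Liouville measure on $T^1X$. Setting $e_0=Jv$ and $e_{n-1+\alpha}=Je_\alpha$, we obtain an orthonormal basis $e_0,\dots,e_k$ of $v^\perp$. We put
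$$\lambda_0=2,\qquad\lambda_1=\dots=\lambda_k=1,\qquad\Lambda=\operatorname{diag}(\lambda_0,\dots,\lambda_k).$$

The Lie algebra of $G$ acts on $\mathcal F$ by divergence-free vector fields. To describe it, let $(\cdot,\cdot)$ be the Hermitian form of $\C^{n,1}$, linear in the first variable. Let $o,v,e_1,\dots,e_{n-1}$ be an orthonormal basis with $(o,o)=-1$, and let $o_\pm=o\pm v$. For $z\in\C^{n-1}=\operatorname{span}(e_1,\dots,e_{n-1})$, define
\begin{gather*}
A=(\cdot,v)o-(\cdot,o)v,\qquad U_0=i(\cdot,o_-)o_-,\qquad S_0=-i(\cdot,o_+)o_+,\\
U(z)=(\cdot,z)o_--(\cdot,o_-)z,\qquad S(z)=(\cdot,z)o_+-(\cdot,o_+)z.
\end{gather*}
We write $U_j=U(e_j)$ and $S_j=S(e_j)$ for $1\leq j\leq k$. The frame flow is $\omega\mapsto\omega a_t$ with $a_t=\exp(tA)$, and
\begin{equation}\label{eq:Ad}
\Ad(a_{-t})U_j=e^{\lambda_jt}U_j,\qquad \Ad(a_{-t})S_j=e^{-\lambda_jt}S_j\qquad(0\leq j\leq k).
\end{equation}
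We have $U_j=P_j+K_j$ and $S_j=P_j-K_j$. Here $P_j$ is parallel transport of the frame in the direction $e_j$, while $K_j$ fixes the foot point and moves $v$ with velocity $\lambda_je_j$. In particular, $K_0$ generates the rotation $v\mapsto e^{2is}v$. Let $\mathfrak m=\mathfrak u(n-1)$. A direct computation gives, for $z,z'\in\C^{n-1}$ and $0\leq j\leq k$,
\begin{equation}\label{eq:brackets}
\begin{gathered}
{}[U(z),U(z')]=-2g(Jz,z')U_0,\qquad [S(z),S(z')]=2g(Jz,z')S_0,\\
[U(z),S_0]=2S(Jz),\qquad [S(z),U(z')]\in\R A\oplus\mathfrak m,\qquad [S_j,U_j]\in\R A.
\end{gathered}
\end{equation}

\subsection{Covariance}\label{sec:cov}
For a function $u$ on $\mathcal F$, possibly with matrix values, let
$$I_Tu(\omega)=\int_0^Tu(\omega a_t)\,dt.$$
We write $u\sim u'$ if $I_T(u-u')$ is bounded uniformly in $\omega$ and $T$. For instance $Au\sim0$ for smooth $u$. For functions of zero mean we set
$$\Cov(u,u')=\lim_{T\to\infty}\frac1T\int I_Tu\;\overline{I_Tu'}\,dm,\qquad \Var(u)=\Cov(u,u),$$
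and in general we first subtract the means. The limit exists for smooth functions on $\mathcal F$ and for H\"older functions on $T^1X$, by exponential mixing \cite{KS}. It only depends on the classes of $u$ and $u'$ modulo $\sim$. If $\mathcal D$ is a polynomial in the above vector fields which commutes with $A$, then it commutes with $I_T$, so that
\begin{equation}\label{eq:adjoint}
\Cov(\mathcal Du,u')=\Cov(u,\mathcal D^*u').
\end{equation}

\subsection{Pressure}
Let $\bP$ denote the pressure for $\phi^t$ and let $\mu_u$ be the equilibrium state of a H\"older function $u$. The measure of maximal entropy of $\phi^t$ is $m$, and its entropy is $2n$. The pressure is analytic on each H\"older space and, for $c\in\R$ and $u$ small,
\begin{align}
\bP(c+u)&=2n+c+\int u\,dm+\tfrac12\Var(u)+O(\|u\|^3),\label{eq:P}\\
\int w\,d\mu_{c+u}&=\int w\,dm+\Cov(w,u)+O(\|w\|\,\|u\|^2).\label{eq:response}
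\end{align}
Moreover, $\Var(u)=0$ exactly when $u$ is cohomologous to a constant. We refer to \cite{PP,Con} for these facts.

\section{Holomorphic differentials along the frame flow}\label{sec:holo}

From now on $\varphi$, $f$, $\kappa$ and $\sigma$ are as in Theorem \ref{thm:main}. Let $F(\omega)=\varphi(v,\dots,v)$, so that $f=\Re F$. This function is $\mathrm U(n-1)$-invariant and has zero mean. Since $\varphi$ is holomorphic, $\nabla_{Jw}\varphi=i\nabla_w\varphi$ for every tangent vector $w$.

\begin{lemma}\label{lem:vertical}
We have $\sigma>0$ and $S_0U_0F\sim4\kappa F$.
\end{lemma}

\begin{proof}
The tensor $\Re\varphi$ is divergence-free, because $(\nabla_{Je}\varphi)(Je,\cdot)=-(\nabla_e\varphi)(e,\cdot)$. If $\sigma=0$, then $f$ integrates to zero along every closed geodesic. On a closed negatively curved manifold, a divergence-free symmetric tensor with this property vanishes \cite{CS}. Hence $\sigma>0$.

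By \eqref{eq:brackets}, $[P_0,K_0]=\frac12[S_0,U_0]\in\R A$, so $S_0U_0F\sim P_0^2F-K_0^2F$. We have $K_0^2F=-4p^2F$. The Ricci identity and $R(v,Jv)v=4Jv$ give
$$A^2F+P_0^2F=(\nabla^2_{v,v}\varphi+\nabla^2_{Jv,Jv}\varphi)(v,\dots,v)=-i\,(R(v,Jv)\varphi)(v,\dots,v)=-4pF.$$
Since $A^2F\sim0$, we obtain $S_0U_0F\sim(4p^2-4p)F$.
\end{proof}

The first variation of the horizontal cocycle will be the $k\times k$ matrix
$$D=\big(\tfrac12S_iU_jf\big)_{1\leq i,j\leq k}.$$

\begin{proposition}\label{prop:D}
We have $\tr D\sim0$ and
$$\lim_{T\to\infty}\frac1T\int\tr\big((I_TD)^2\big)\,dm=2k\kappa\sigma^2,\qquad
\lim_{T\to\infty}\frac1T\int\tr\big(I_TD\,(I_TD)^{\top}\big)\,dm=k^2\kappa\sigma^2.$$
\end{proposition}

\begin{proof}
For $1\leq\alpha\leq n-1$, consider the complex vector fields
$$\cU_\alpha=\tfrac12\big(U(e_\alpha)-iU(Je_\alpha)\big),\qquad \cS_\alpha=\tfrac12\big(S(e_\alpha)-iS(Je_\alpha)\big)$$
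and their conjugates. By \eqref{eq:brackets},
$$[\bar\cU_\alpha,\cU_\beta]=i\delta_{\alpha\beta}U_0,\qquad[\bar\cS_\alpha,\cS_\beta]=-i\delta_{\alpha\beta}S_0,\qquad[\bar\cU_\alpha,S_0]=-2i\bar\cS_\alpha.$$
The functions $U(z)F$ and $S(z)F$ are equal to $(\nabla_z\varphi)(v,\dots,v)\pm p\,\varphi(z,v,\dots,v)$, which is complex linear in $z$. Thus
\begin{equation}\label{eq:killed}
\bar\cU_\alpha F=\bar\cS_\alpha F=0.
\end{equation}
It follows that $\bar\cS_\alpha\cU_\beta F=[\bar\cS_\alpha,\cU_\beta]F$ is a constant multiple of $AF$. Therefore
\begin{equation}\label{eq:rule}
\mathcal D\,\bar\cS_\alpha\cU_\beta F\sim0\quad\text{whenever }\mathcal D\text{ commutes with }A.
\end{equation}
Let $F_{\alpha\beta}=\cS_\alpha\cU_\beta F$. By \eqref{eq:killed} and \eqref{eq:rule}, we have $S(z)U(z')F\sim\sum_{\alpha,\beta} z_\alpha z'_\beta F_{\alpha\beta}$. So $2D$ is equivalent to the matrix of the real part of a complex bilinear form. The real part of the form with coefficients $Z_{\alpha\beta}$ has a matrix $Z_\R$ satisfying
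\begin{equation}\label{eq:real}
\tr Z_\R=0,\qquad\tr(Z_\R^2)=2\sum_{\alpha,\beta} Z_{\alpha\beta}\overline{Z_{\beta\alpha}},\qquad\tr(Z_\R Z_\R^\top)=2\sum_{\alpha,\beta}|Z_{\alpha\beta}|^2.
\end{equation}
In particular $\tr D\sim0$.

We now compute the covariances of the $F_{\alpha\beta}$. Commuting first $\bar\cS_{\alpha'}$ and then $\bar\cU_{\beta'}$ to the right, and using \eqref{eq:rule} at both steps, we find
$$\bar\cU_{\beta'}\bar\cS_{\alpha'}\cS_\alpha\cU_\beta F\sim-i\delta_{\alpha\alpha'}\,\bar\cU_{\beta'}S_0\,\cU_\beta F\sim\delta_{\alpha\alpha'}\delta_{\beta\beta'}\,S_0U_0F\sim4\kappa\,\delta_{\alpha\alpha'}\delta_{\beta\beta'}F.$$
The adjoint of $\cS_\alpha\cU_\beta$ is $\bar\cU_\beta\bar\cS_\alpha$, and it commutes with $A$. By \eqref{eq:adjoint} and \eqref{eq:killed},
$$4\kappa\Cov(F,\bar F)=\Cov(\cS_1\cU_1F,\cS_1\cU_1\bar F)=0.$$
Hence $\Var(F)=2\sigma^2$. Using \eqref{eq:adjoint} once more,
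$$\Cov(F_{\alpha\beta},F_{\alpha'\beta'})=8\kappa\sigma^2\delta_{\alpha\alpha'}\delta_{\beta\beta'}.$$
By \eqref{eq:real}, the two limits are $4(n-1)\kappa\sigma^2$ and $4(n-1)^2\kappa\sigma^2$.
\end{proof}

\section{The perturbed Jacobi equation}\label{sec:jacobi}

We need estimates on the $\eps$-derivatives of long geodesic segments which are uniform in the length. To obtain them from Cauchy's inequalities, we let $\eps$ be complex with $|\eps|<\eps_0$. The number $\eps_0$ will be decreased finitely many times. All the constants below are uniform in $\omega$, $\eps$ and $T$.

\subsection{Geodesics in Fermi coordinates}
Given $\omega$, we use on the universal cover the coordinates
$$(t,z)\in\R\times\R^{k+1}\longmapsto\exp_{x(\omega a_t)}\Big(\sum_j z_je_j(\omega a_t)\Big).$$
The $\|\cdot\|_\eps$-length of a graph $z=z(t)$ is $\int L_\eps(\omega a_t;z,z')\,dt$. The Lagrangian is real-analytic, so it extends holomorphically to a neighbourhood of $(\eps,z,z')=0$ independent of $\omega$. Moreover,
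$$L_0=1+\tfrac12\big(|z'|^2+|\Lambda z|^2\big)+O\big(|(z,z')|^3\big).$$
With $\eta$ the momentum and $\xi=(z,\eta)$, Hamilton's equations read
\begin{equation}\label{eq:ham}
\xi'=\cL\xi+N_\eps(\omega a_t,\xi),\qquad\cL(z,\eta)=(\eta,\Lambda^2z),
\end{equation}
where $N$ is holomorphic in $(\eps,\xi)$ and $N=O(|\eps|+|\xi|^2)$. The eigenvalues of $\cL$ are $2,1,-1,-2$. Let $w_T(t)=e^{-t/2}+e^{-(T-t)/2}$.

\begin{lemma}\label{lem:shadow}
Equation \eqref{eq:ham} has a unique small solution on $\R$. It has the form $t\mapsto\xi_\eps(\omega a_t)$, with $\xi_\eps$ uniformly H\"older on $\mathcal F$. For $T\geq1$, it has a unique small solution $\xi_\eps^T(\omega,t)$ on $[0,T]$ with $z(0)=z(T)=0$. Both are holomorphic in $\eps$ and of size $O(|\eps|)$, and
$$|\xi_\eps^T(\omega,t)-\xi_\eps(\omega a_t)|\leq C|\eps|\,w_T(t)\qquad(0\leq t\leq T).$$
\end{lemma}

\begin{proof}
On the line, $\partial_t-\cL$ has an inverse with kernel $O(e^{-|t-s|})$. On $[0,T]$ with prescribed $z(0)$ and $z(T)$, one adds boundary terms decaying like $e^{-t}$ and $e^{-(T-t)}$. These inverses are uniformly bounded for the sup norm, and also for the sup norm weighted by $w_T$ or by $e^{|t|/2}$. Existence, uniqueness and holomorphy follow from the contraction principle.

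The difference of the two solutions solves a linear equation with coefficient $\cL+O(|\eps|)$ and boundary data $O(|\eps|)$. This gives the last estimate. If $\omega$ and $\omega'$ are at distance $\delta$, the corresponding right-hand sides of \eqref{eq:ham} differ by at most $C\min(1,\delta e^{2|t|})\leq C\delta^{1/4}e^{|t|/2}$. This gives the H\"older bound.
\end{proof}

For real $\eps$, the bounded solutions are the geodesics of $\|\cdot\|_\eps$ which shadow those of $g$, and they define the orbit equivalence of structural stability. Through it, the perturbed flow is the time change of $\phi^t$ whose clock $r_\eps$ is the value of $L_\eps$ along $\xi_\eps$. A dot will denote a derivative in $\eps$ at $\eps=0$. Since $L_0-1$ vanishes to second order, we have
\begin{equation}\label{eq:clock}
r_0=1,\qquad\dot r=f.
\end{equation}

\subsection{The horizontal and vertical cocycles}
We use the following form of a classical reduction, see \cite{Cop}. Blocks refer to the four eigenspaces of $\cL$.

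\begin{lemma}\label{lem:block}
Let $E$ be a measurable matrix function on $\R$ with $\|E\|_\infty$ small. There are $W$ and a block diagonal $\Delta$, both $O(\|E\|_\infty)$, such that $\zeta=(I+W)\tilde\zeta$ transforms $\zeta'=(\cL+E)\zeta$ into $\tilde\zeta'=(\cL+\Delta)\tilde\zeta$. The map $E\mapsto(W,\Delta)$ is holomorphic and commutes with time translations. It is Lipschitz for every weighted sup norm whose weight $w$ satisfies $|(\log w)'|\leq1/2$.
\end{lemma}

\begin{proof}
We look for $W$ with zero diagonal blocks. The equations are
$$\Delta=\big(E(I+W)\big)_{\mathrm{diag}},\qquad W'-[\cL,W]=\big(E(I+W)\big)_{\mathrm{off}}-W\Delta.$$
On off-diagonal matrices, the eigenvalues of $[\cL,\cdot\,]$ are non-zero integers. So the left-hand side of the second equation has an inverse with kernel $O(e^{-|t-s|})$, and the contraction principle applies in all the stated norms.
\end{proof}

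We apply this to the linearization of \eqref{eq:ham} along $\xi_\eps$, identifying the unstable space of $\cL$ with $\R^{k+1}$ through $z$. The two unstable blocks of $\cL+\Delta$ are a scalar $b_\eps(\omega a_t)=2+O(|\eps|)$ and a $k\times k$ matrix $B_\eps(\omega a_t)=I+O(|\eps|)$. They are $\mathrm U(n-1)$-equivariant. They are uniformly H\"older by the weighted estimate, and hence holomorphic in $\eps$ with values in a H\"older space. We denote by $\Phi_\eps(\omega,t)$ the fundamental matrix of $B_\eps$, and we put
$$\psi_\eps=b_\eps+\tr B_\eps.$$
For real $\eps$, the cocycles $\Phi_\eps$ and $\exp(I_tb_\eps)$ are conjugate to the derivative of the perturbed flow on $E^H$ and $E^V$, read in the time of $\phi^t$.

\subsection{The mixed Hessian of the distance}
For real $\eps$, let $d_\eps(x,y)$ be the distance of $\|\cdot\|_\eps$ on the universal cover. It is $\Gamma$-invariant and smooth in $(\eps,x,y)$ off the diagonal. We evaluate its derivatives at $x=x(\omega)$ and $y=x(\omega a_T)$, using the frames $\omega$ and $\omega a_T$. The geodesic between these points is $\xi^T_\eps$.

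The covector $d_yd_\eps$ is the Legendre transform of the final velocity. It therefore extends to a bounded holomorphic function of $\eps$, so that
\begin{equation}\label{eq:dy}
|d_y\dot d|+|d_y\ddot d|\leq C\qquad(T\geq1).
\end{equation}
Let $\cY=\partial z(T)/\partial\eta(0)$, computed from the linearization along $\xi_\eps^T$. Since $d_\eps$ is the action, we have $\partial d_\eps/\partial z(0)=-\eta(0)$ and
\begin{equation}\label{eq:hessian}
d_xd_yd_\eps(e_i,e_j)=-(\cY^{-1})_{ij}.
\end{equation}
At $\eps=0$ we have $\cY=\Lambda^{-1}\sinh(T\Lambda)$. We define
$$\cM_T=\sinh T\,\big((\cY^{-1})_{ij}\big)_{1\leq i,j\leq k},$$
which equals $I$ at $\eps=0$.

\begin{proposition}\label{prop:hessian}
For large $T$ there are matrices $C_1,C_2$ and a scalar $c$, holomorphic in $\eps$ and all within $O(|\eps|+e^{-T/2})$ of the identity, such that
$$\cM_T=C_1\,e^T\Phi_\eps(\omega,T)^{-1}\,C_2,\qquad\det\cY=2^{-k-2}\,c\,\exp(I_T\psi_\eps).$$
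\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:block} to the linearization along $\xi^T_\eps$, extended outside $[0,T]$ by the linearization along $\xi_\eps$. Let $\tilde b$ and $\tilde B$ be the unstable blocks, with fundamental solutions $\tilde\phi$ and $\tilde\Phi$. By Lemmas \ref{lem:shadow} and \ref{lem:block}, they differ from $b_\eps$ and $B_\eps$ by $O(|\eps|w_T)$ on $[0,T]$.

On $[0,T/2]$, the matrix $\Phi_\eps^{-1}\tilde\Phi$ solves a linear equation with coefficient
$$\Phi_\eps^{-1}(\tilde B-B_\eps)\Phi_\eps=O\big(|\eps|e^{(C|\eps|-1/2)t}\big).$$
So it stays $O(|\eps|)$-close to $I$. Arguing in the same way from the other end, we get
\begin{equation}\label{eq:holonomy}
\tilde\Phi(T)=\big(I+O(|\eps|)\big)\,\Phi_\eps(\omega,T)\,\big(I+O(|\eps|)\big),\qquad\tilde\phi(T)=\big(1+O(|\eps|)\big)\exp(I_Tb_\eps),
\end{equation}
with holomorphic factors.

The component of $(0,\eta)$ in the unstable space of $\cL$ has $z$-coordinate $(2\Lambda)^{-1}\eta$, and the stable blocks contribute $O(e^{-T/2})$ to $\cY$. Absorbing this contribution in the left factor, we obtain
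$$\cY=R_+\big(\tilde\phi(T)\oplus\tilde\Phi(T)\big)R_-,\qquad R_+=I+O(|\eps|+e^{-T/2}),\quad R_-=(2\Lambda)^{-1}+O(|\eps|).$$
Together with \eqref{eq:holonomy}, this gives the formula for $\det\cY$. Let $R'_\pm$ be the horizontal blocks of $R_\pm^{-1}$. The horizontal block of $\cY^{-1}$ is $R'_-\tilde\Phi(T)^{-1}R'_++O(|\tilde\phi(T)|^{-1})$. Since $\|\tilde\Phi(T)\|\leq e^{-T/2}|\tilde\phi(T)|$, the error can be absorbed in $R'_+$. As $R'_-=2I+O(|\eps|)$, the formula for $\cM_T$ follows from \eqref{eq:holonomy}.
\end{proof}

\section{Variation of the Jacobians}\label{sec:variation}

The next lemma expresses the mixed Hessian through vector fields on $\mathcal F$. For $0\leq j\leq k$, let
$$Z_j^+=\frac{U_j-S_j}{2\sinh\lambda_jT},\qquad Z_j^-=\frac{e^{\lambda_jT}S_j-e^{-\lambda_jT}U_j}{2\sinh\lambda_jT}.$$

\begin{lemma}\label{lem:ibp}
Let $u(x,y)$ be $\Gamma$-invariant and smooth off the diagonal, and set
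$u_T(\omega)=u(x(\omega),x(\omega a_T))$. Then, for $T\geq1$,
$$d_xd_yu(e_i,e_j)=Z_i^-Z_j^+u_T+O\big(|d_yu|/\sinh\lambda_iT\big).$$
\end{lemma}

\begin{proof}
By \eqref{eq:Ad}, the field $Z_j^+$ fixes $x(\omega)$ and moves $x(\omega a_T)$ with velocity $e_j$. So $Z_j^+u_T=d_yu(e_j(\omega a_T))$. The field $Z_i^-$ moves $x(\omega)$ with velocity $e_i$. Since $\Ad(a_{-T})Z_i^-=-K_i/\sinh\lambda_iT$, it fixes $x(\omega a_T)$ and rotates the frame $\omega a_T$ at speed $O(1/\sinh\lambda_iT)$. The formula follows by differentiating $d_yu(e_j(\omega a_T))$ along $Z_i^-$.
\end{proof}

\begin{proposition}\label{prop:variation}
We have
\begin{equation}\label{eq:first}
\dot B\sim D,\qquad\tr\dot B\sim0,\qquad\dot b\sim\dot\psi\sim\kappa f,
\end{equation}
and
\begin{equation}\label{eq:second}
\int\tr B_\eps\,dm=k\,(1+\kappa\sigma^2\eps^2)+O(\eps^3).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{First variation.} By the first variation formula for the length, $u=\dot d$ satisfies $u_T=I_Tf$. Let $\lambda_i=\lambda_j=\lambda$. By \eqref{eq:Ad},
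$$Z_i^-Z_j^+I_Tf=\frac1{4\sinh^2\lambda T}\int_0^T\Big[\big(e^{\lambda(T-t)}S_i-e^{-\lambda(T-t)}U_i\big)\big(e^{\lambda t}U_j-e^{-\lambda t}S_j\big)f\Big](\omega a_t)\,dt.$$
Apart from the term $S_iU_jf$, the integral is $O(e^{\lambda T})$. Lemma \ref{lem:ibp} and \eqref{eq:dy} then give
\begin{equation}\label{eq:mixed}
\sinh(\lambda T)\,d_xd_y\dot d(e_i,e_j)=\tfrac12I_T(S_iU_jf)+O(1).
\end{equation}
By \eqref{eq:hessian}, this means that $\dot\cM_T=-I_TD+O(1)$. On the other hand, Proposition \ref{prop:hessian} and Cauchy's inequalities give $\dot\cM_T=-I_T\dot B+O(1)$. Thus $\dot B\sim D$, and $\tr\dot B\sim0$ by Proposition \ref{prop:D}.

In the same way, using the formula for $\det\cY$ and the fact that $\cY$ is diagonal at $\eps=0$,
$$I_T\dot\psi+O(1)=\partial_\eps\big|_{\eps=0}\log\det\cY=\sum_{j=0}^k\frac{\sinh\lambda_jT}{\lambda_j}\,d_xd_y\dot d(e_j,e_j).$$
By \eqref{eq:mixed} and Lemma \ref{lem:vertical}, we get $\dot\psi\sim\frac14S_0U_0f+\tr D\sim\kappa f$. This proves \eqref{eq:first}.

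\textbf{Second variation.} By Proposition \ref{prop:hessian}, the holomorphic functions $-\log\det\cM_T$ and $I_T(\tr B_\eps-k)$ of $\eps$ have bounded difference. So do their second derivatives at $0$. Integrating over $\mathcal F$, we get
$$T\int\tr\ddot B\,dm=\int\tr(\dot\cM_T^2)\,dm-\int\tr\ddot\cM_T\,dm+O(1).$$
Now apply Lemma \ref{lem:ibp} to $u=\ddot d$. The function $Z_j^-Z_j^+u_T$ has zero integral, because $Z_j^-$ preserves $m$. Together with \eqref{eq:dy} and \eqref{eq:hessian}, this shows that
$$\int\tr\ddot\cM_T\,dm=O(1).$$
Since $\dot\cM_T=-I_TD+O(1)$ and $I_TD$ has $L^2$-norm $O(\sqrt T)$, we may divide by $T$ and apply Proposition \ref{prop:D}. We obtain $\int\tr\ddot B\,dm=2k\kappa\sigma^2$. As $\tr\dot B$ has zero mean, this is \eqref{eq:second}.
\end{proof}

\section{The smallest Lyapunov exponent}\label{sec:small}

In this section $\eps$ is real. At $\eps=0$ all the horizontal exponents are equal. The next proposition measures how far the smallest one moves from their average.

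\begin{proposition}\label{prop:small}
Let $\mu_\eps$ be the equilibrium states for $\phi^t$ of an analytic family of H\"older potentials which is constant at $\eps=0$. The smallest Lyapunov exponent of $\Phi_\eps$ with respect to $\mu_\eps$ is
$$\frac1k\int\tr B_\eps\,d\mu_\eps-\frac k2\,\kappa\sigma^2\eps^2+O(\eps^3).$$
\end{proposition}

\begin{proof}
Let $\Xi_T$ be the traceless symmetric part of $I_T\dot B$. By Propositions \ref{prop:D} and \ref{prop:variation},
\begin{equation}\label{eq:V}
V:=\lim_{T\to\infty}\frac1T\int\tr(\Xi_T^2)\,dm=\tfrac12(k^2+2k)\kappa\sigma^2.
\end{equation}
We normalize $\Phi_\eps$ to have determinant $1$, and we must show that its smallest exponent is then $-V\eps^2/(k+2)+O(\eps^3)$.

\textbf{Coding.} We represent $\phi^t$ as a suspension over a mixing subshift of finite type $(\Sigma,\tau)$, see \cite{Bo}, and we choose a smooth section of $\mathcal F$ over each rectangle. The normalized cocycle becomes an analytic family of H\"older maps $\cA_\eps:\Sigma\to\mathrm{SL}(k,\R)$, with $\cA_0$ taking values in $\mathrm U(n-1)$. The measures $\mu_\eps$ correspond to Gibbs measures $\nu_\eps$ of an analytic family of potentials \cite{BR}.

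Let $y^*$ have the same future as $y$ and a past which depends only on $y_0$. Write $\cA^N_\eps$ for the $N$-th iterate of the cocycle. The limit $\lim_N\cA_\eps^N(y^*)^{-1}\cA_\eps^N(y)$ exists uniformly for small complex $\eps$, and it is H\"older in $y$ and unitary at $\eps=0$. Conjugating by it, as in \cite{BV}, we may assume that $\cA_\eps$ depends only on the future. Up to a coboundary, the same holds for the roof function $\rho$. We put $\bar\rho=\int\rho\,d\nu_0$.

Let $\pi_\eps(y)$ be the backward transition probabilities of $\nu_\eps$ on the one-sided shift $\Sigma^+$. They are H\"older in $y$ and analytic in $\eps$. On $\Sigma^+\times S^{k-1}$, define
\begin{align*}
\cP_\eps\chi(x,w)&=\sum_{\tau y=x}\pi_\eps(y)\,\chi\Big(y,\frac{\cA_\eps(y)^{-1}w}{|\cA_\eps(y)^{-1}w|}\Big),\\
\ell_\eps(x,w)&=\sum_{\tau y=x}\pi_\eps(y)\log|\cA_\eps(y)^{-1}w|.
\end{align*}
By Oseledets' theorem, the top exponent of the inverse cocycle is the limit of
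\begin{equation}\label{eq:furst}
\frac1N\sum_{j<N}\int\cP_\eps^j\ell_\eps\;d\nu_\eps\,dw,
\end{equation}
where $dw$ is the uniform probability on the sphere.

\textbf{The Poisson equation.} Let $\mathcal H$ be the space of H\"older functions of $x$ with values in the polynomials of degree at most $4$ in $w$. On $\mathcal H$, the operator $\cP_0$ is a transfer operator twisted by a finite-dimensional unitary representation. It is therefore quasi-compact and power bounded, see \cite[Chapter 8]{PP}.

Its fixed points are invariant under $(y,w)\mapsto(\tau y,\cA_0(y)w)$. This map is ergodic for $\nu_0\otimes dw$, because the frame flow is ergodic and $\mathrm U(n-1)$ acts transitively on $S^{k-1}$. Hence every element of $\mathcal H$ with zero mean belongs to $(1-\cP_0)\mathcal H$. Traceless quadratic forms have zero mean and form an invariant subspace, within which the equation can be solved as well.

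\textbf{Expansion.} Write $(\cA_\eps^{-1})^\top\cA_\eps^{-1}=\exp(2\eps\Theta_1+2\eps^2\Theta_2+O(\eps^3))$, with $\Theta_1$ and $\Theta_2$ symmetric and traceless. Then
$$\log|\cA_\eps^{-1}w|=\eps\langle\Theta_1w,w\rangle+\eps^2\big(\langle\Theta_2w,w\rangle+|\Theta_1w|^2-\langle\Theta_1w,w\rangle^2\big)+O(\eps^3).$$
Let $Q(x)$ be symmetric and traceless. Replacing $\cA_\eps(y)$ by $e^{\eps Q(\tau y)}\cA_\eps(y)e^{-\eps Q(y)}$ subtracts $(1-\cP_0)Q$ from the first order term of $\ell_\eps$. We can thus assume that
\begin{equation}\label{eq:martingale}
\sum_{\tau y=x}\pi_0(y)\Theta_1(y)=0.
\end{equation}
Then $\ell_\eps=\eps^2\ell+O(\eps^3)$ with $\ell\in\mathcal H$. The terms of $\ell$ coming from $\Theta_2$ and from $\dot\pi$ are traceless quadratic forms, so they have zero mean. For $\Theta$ symmetric and traceless,
$$\int|\Theta w|^2dw=\frac{\tr\Theta^2}k,\qquad\int\langle\Theta w,w\rangle^2dw=\frac{2\tr\Theta^2}{k(k+2)}.$$
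The mean of $\ell$ is therefore $c=\frac1{k+2}\int\tr\Theta_1^2\,d\nu_0$. Write $\ell=c+(1-\cP_0)\chi$ with $\chi\in\mathcal H$. Since $\chi$ is polynomial in $w$, we have $\cP_\eps\chi=\cP_0\chi+O(\eps)$ uniformly, whence
$$\ell_\eps=c\,\eps^2+\eps^2(1-\cP_\eps)\chi+O(\eps^3).$$
The sum \eqref{eq:furst} telescopes, and its limit is $c\,\eps^2+O(\eps^3)$. The corresponding exponent for the flow is $c\,\eps^2/\bar\rho+O(\eps^3)$.

\textbf{The constant.} Follow an orbit segment of length $T$ backwards, and let $y_1,\dots,y_{N(T)}$ be its successive returns. Differentiate the product of the $\cA_\eps(y_j)^{-1}$ at $\eps=0$. Up to an orthogonal conjugation and a bounded error, $-\Xi_T$ is the sum of the matrices $\Theta_1(y_j)$, each conjugated by $\cA_0(y_1)\cdots\cA_0(y_{j-1})$. By \eqref{eq:martingale} these are bounded martingale increments, and $N(T)$ is a bounded stopping time. Optional stopping and the ergodic theorem give $V=\bar\rho^{\,-1}\int\tr\Theta_1^2\,d\nu_0$. Hence $c/\bar\rho=V/(k+2)$, and \eqref{eq:V} completes the proof.
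\end{proof}

\section{Proofs of the theorems and of the corollaries}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We know from Lemma \ref{lem:vertical} that $\sigma>0$. Under the time change by $r_\eps$, the invariant measures of the two flows correspond. The entropy, the integrals of the Jacobians and the Lyapunov exponents of a measure are all divided by $\int r_\eps\,d\mu$. So ratios of exponents are preserved, and so are potentials of zero pressure together with their equilibrium states.

The horizontal, Liouville and Bowen--Margulis measures therefore correspond to the equilibrium states $\mu_\eps$ of $-\Psi_\eps$ for $\phi^t$, where respectively
$$\Psi_\eps=\frac{q_\eps}k\tr B_\eps,\qquad\Psi_\eps=\psi_\eps,\qquad\Psi_\eps=h_\eps r_\eps.$$
Here $h_\eps$ is the topological entropy of the perturbed flow, and the second case is given by \cite{BR}. In the three cases $\bP(-\Psi_\eps)=0$ and $\Psi_0=2n$. The numbers $q_\eps$ and $h_\eps$ are analytic in $\eps$ by the implicit function theorem.

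\textbf{The horizontal dimension.} Since $\tr\dot B\sim0$, we have $\Var(\tr B_\eps)=O(\eps^4)$. By \eqref{eq:P} and \eqref{eq:second},
$$0=\bP\Big(-\frac{q_\eps}k\tr B_\eps\Big)=2n-q_\eps(1+\kappa\sigma^2\eps^2)+O(\eps^3).$$
This is \eqref{eq:q}.

\textbf{The largest exponent.} The equation $\bP(-\psi_\eps)=0$, together with \eqref{eq:P} and \eqref{eq:first}, gives
$$\int\psi_\eps\,dm=2n+\tfrac12\kappa^2\sigma^2\eps^2+O(\eps^3).$$
Subtracting \eqref{eq:second}, we get $\int b_\eps\,dm=2+(\frac\kappa2-k)\kappa\sigma^2\eps^2+O(\eps^3)$. By \eqref{eq:clock} and \eqref{eq:first}, we have $\dot\Psi\sim\theta f$ up to an additive constant, with $\theta$ as in the statement. By \eqref{eq:response}, the largest exponent in the time of $\phi^t$ is
\begin{equation}\label{eq:max}
\int b_\eps\,d\mu_\eps=2+\Big(\frac\kappa2-k-\theta\Big)\kappa\sigma^2\eps^2+O(\eps^3).
\end{equation}

\textbf{The smallest exponent.} Since $\tr\dot B\sim0$, equation \eqref{eq:response} shows that \eqref{eq:second} still holds with $\mu_\eps$ in place of $m$. By Proposition \ref{prop:small}, the smallest positive exponent in the time of $\phi^t$ is
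\begin{equation}\label{eq:min}
1+\Big(1-\frac k2\Big)\kappa\sigma^2\eps^2+O(\eps^3).
\end{equation}
Dividing \eqref{eq:max} by \eqref{eq:min} gives \eqref{eq:ratio}.
\end{proof}

Theorem \ref{thm:riem} is the case $p=\kappa=2$.

\begin{proof}[Proof of Corollary \ref{cor:butler}]
Kazhdan \cite{Ka} showed that for every $n$ there are closed complex hyperbolic manifolds of complex dimension $n$ with positive first Betti number. Such a manifold is K\"ahler, so it carries a non-zero holomorphic $1$-form $\alpha$. Apply Theorem \ref{thm:riem} to $\varphi=\alpha^2$ and take $\eps\neq0$ small. The horizontal dimension is invariant under homotheties, so $g_\eps$ is not homothetic to $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BK}]
The holomorphic bisectional curvature of $X$ is negative, so its cotangent bundle is ample \cite[\S 6.3]{La}. Hence $H^0(X,S^pT^*X)\neq0$ for some even $p\geq2$. Apply Theorem \ref{thm:main}. For the Liouville measure $\theta=\kappa$, and
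$$\frac{\lambda_{\max}}{\lambda_{\min}}=2-\Big(2+\frac\kappa2\Big)\kappa\sigma^2\eps^2+O(\eps^3)<2$$
for small $\eps\neq0$. A flow which is $C^1$ orbit equivalent to $\phi^t$ has ratio $2$ for all its ergodic measures, which proves the last assertion.
\end{proof}

\begin{remark}\label{rem:periodic}
Our flows are not $1/2$-pinched along all periodic orbits, in agreement with \cite{He,YZ}. Indeed, $f$ has zero mean and positive variance, so its averages $\bar f$ along closed geodesics take both signs. By \eqref{eq:first}, along the corresponding orbit of the perturbed flow we have $\lambda_{\max}/\lambda_{\min}\geq2+\kappa\bar f\eps+O(\eps^2)$.
\end{remark}

\begin{thebibliography}{Con}

\bibitem[BV]{BV} C. Bonatti and M. Viana, \emph{Lyapunov exponents with multiplicity 1 for deterministic products of matrices}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1295--1330.

\bibitem[Bo]{Bo} R. Bowen, \emph{Symbolic dynamics for hyperbolic flows}, Amer. J. Math. \textbf{95} (1973), 429--460.

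\bibitem[BR]{BR} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. \textbf{29} (1975), 181--202.

\bibitem[Bu]{Bu} C. Butler, \emph{Characterizing symmetric spaces by their Lyapunov spectra}, arXiv:1709.08066. Statement numbers refer to the arXiv version.

\bibitem[Con]{Con} G. Contreras, \emph{Regularity of topological and metric entropy of hyperbolic flows}, Math. Z. \textbf{210} (1992), 97--111.

\bibitem[Cop]{Cop} W. A. Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem[CS]{CS} C. B. Croke and V. A. Sharafutdinov, \emph{Spectral rigidity of a compact negatively curved manifold}, Topology \textbf{37} (1998), 1265--1273.

\bibitem[DK]{DK} D. Dolgopyat and R. Krikorian, \emph{On simultaneous linearization of diffeomorphisms of the sphere}, Duke Math. J. \textbf{136} (2007), 475--505.

\bibitem[Fl]{Fl} L. Flaminio, \emph{Local entropy rigidity for hyperbolic manifolds}, Comm. Anal. Geom. \textbf{3} (1995), 555--596.

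\bibitem[He]{He} L. Hern\'andez, \emph{K\"ahler manifolds and $1/4$-pinching}, Duke Math. J. \textbf{62} (1991), 601--611.

\bibitem[Hu]{Hu} T. Humbert, \emph{Katok's entropy conjecture near real and complex hyperbolic metrics}, preprint, 2024.

\bibitem[KS]{KS} A. Katok and R. J. Spatzier, \emph{First cohomology of Anosov actions of higher rank abelian groups and applications to rigidity}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{79} (1994), 131--156.

\bibitem[Ka]{Ka} D. Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. \textbf{32} (1977), 235--248.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[PP]{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990).

\bibitem[Ru]{Ru} D. Ruelle, \emph{Perturbation theory for Lyapunov exponents of a toral map: extension of a result of Shub and Wilkinson}, Israel J. Math. \textbf{134} (2003), 345--361.

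\bibitem[SW]{SW} M. Shub and A. Wilkinson, \emph{Pathological foliations and removable zero exponents}, Invent. Math. \textbf{139} (2000), 495--508.

\bibitem[YZ]{YZ} S.-T. Yau and F. Zheng, \emph{Negatively $\frac14$-pinched Riemannian metric on a compact K\"ahler manifold}, Invent. Math. \textbf{103} (1991), 527--535.

\end{thebibliography}

\end{document}
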